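# Weighted analytic regularity for the integral fractional Laplacian in polyhedra via the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the weighted analytic regularity theorem of Faustmann, Marcati, Melenk and Schwab for the integral fractional Laplacian in Lipschitz polyhedra. Two explicit barriers for the Caffarelli–Silvestre extension, used on three nested half balls, bound all derivatives of the solution pointwise. The weighted $L^2$ estimates follow by integrating one function that does not depend on the order of differentiation.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz polyhedron, let $0<s<1$, and let $f$ be analytic in $\overline\Omega$. This article concerns the solution of

$$(-\Delta)^s u=f\quad\text{in }\Omega,\qquad u=0\quad\text{in }\mathbb R^3\setminus\Omega. \tag{1.1}$$

It was shown in [FMMS25] that the derivatives of $u$ obey analytic bounds in $L^2$ once they are weighted with powers of the distances to vertices, edges and faces. We derive this theorem from a stronger, pointwise estimate.

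The proof consists of two comparison arguments for the Caffarelli–Silvestre extension. The first bounds difference quotients in every direction along which $\Omega$ is locally invariant. The second shows that solutions decay with exponent $s$ at a face and with exponent $\max\{s-\frac12,0\}$ at an edge. We alternate between the two on three half balls centered at a given point. Their radii are comparable to the distances from that point to the vertices, the edges and the boundary.

### 1.1. Relation to previous work

To our knowledge, the only earlier proof is the one in [FMMS25], which extends the polygonal case [FMMS22]. It combines a shift theorem based on [Sav98], Caccioppoli inequalities, localized shift theorems, Besicovitch coverings of seven types of neighborhoods, and trace and Hardy inequalities. None of these tools is needed here, and we use no result of those papers. We do take two ideas from them: localization by the extension of [CS07], and the order of differentiation (along the edge, then along the face, then transversally).

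The devices we use instead are classical. Gradient estimates by odd reflection and a barrier are due to Brandt [Bra69]; see also [GT01, Sec. 3.4]. Their iteration on shrinking balls is the usual one for harmonic functions [GT01, Thm. 2.10]. The face barrier is built from the known extension of $(x_1)_+^s$; see [CRS10]. The edge barrier is built from its analogue for a slit. The exponent $s-\frac12$ belongs to the theory of $s$-harmonic functions in cones [BB04, BJ05] and is not claimed as new. The only regularity results we quote are boundedness and interior smoothness of $u$.

### 1.2. Impact on numerical methods

Weighted analytic estimates underlie the exponential convergence of $hp$-FEM for (1.1) in polygons [FMMS23] and cuboids [BFMMS26]. The estimate (2.2) below provides them directly in the maximum norm.

### 1.3. Structure of this text

Section 2 fixes the geometry and states the main result, Theorem 2.3. Section 3 reduces (1.1) to a homogeneous local problem. Section 4 contains the two barrier arguments, and Section 5 combines them. Appendix A recalls why $u$ is continuous.

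### 1.4. Notation

We write $B_R(x)$ for an open ball in $\mathbb R^3$, and

$$B_R^+(x):=\{(z,y)\in\mathbb R^3\times[0,\infty):|z-x|^2+y^2\le R^2\},\qquad \|W\|_{x,R}:=\max_{B_R^+(x)}|W|.$$

For a unit vector $\mathbf g\in\mathbb R^3$ and $h>0$, we set $D_{\mathbf g}:=\mathbf g\cdot\nabla$ and

$$D^h_{\mathbf g}W(z,y):=\frac{W(z+h\mathbf g,y)-W(z-h\mathbf g,y)}{2h}.$$

Constants hidden in $\lesssim$ and $\simeq$ never depend on the point or on the order of differentiation. We use $0^0=1$.

## 2. Setting and Statement of the Main Result

With the usual normalizing constant $C(s)>0$,

$$(-\Delta)^su(x)=C(s)\,\mathrm{P.V.}\int_{\mathbb R^3}\frac{u(x)-u(z)}{|x-z|^{3+2s}}\,dz.$$

Let $\widetilde H^s(\Omega)$ consist of the functions in $H^s(\mathbb R^3)$ that vanish outside $\Omega$. The weak solution of (1.1) is the $u\in\widetilde H^s(\Omega)$ with $\langle(-\Delta)^su,v\rangle=\int_\Omega fv$ for all $v\in\widetilde H^s(\Omega)$.

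The boundary of $\Omega$ consists of finitely many vertices $\mathbf v$, open edges $\mathbf e$ and open faces $\mathbf f$. The distances to them are $r_{\mathbf v},r_{\mathbf e},r_{\mathbf f}$. We put

$$d_0:=\min_{\mathbf v}r_{\mathbf v},\qquad d_1:=\min_{\mathbf e}r_{\mathbf e},\qquad d_2:=\min_{\mathbf f}r_{\mathbf f}=r_{\partial\Omega},$$

so that $d_2\le d_1\le d_0$. There is $\kappa\in(0,1)$, depending only on $\Omega$, such that the following holds for all $x\in\Omega$.

- **(G0)** If $B_\kappa(x)$ contains a vertex $\mathbf v$, then every vertex, edge or face meeting this ball has $\mathbf v$ in its closure.
- **(G1)** If $B_{\kappa d_0(x)}(x)$ meets an edge $\mathbf e$, then it meets no other edge, and no faces except the two adjacent to $\mathbf e$. Within this ball, these faces are half planes and $\Omega$ is a dihedral wedge.
- **(G2)** If $B_{\kappa d_1(x)}(x)$ meets a face, then it meets no other face. Within this ball, $\Omega$ is a half space.

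Indeed, if $A,A'$ are closures of vertices, edges or faces, then either they have positive distance, or $\operatorname{dist}(x,A\cap A')\lesssim\operatorname{dist}(x,A)+\operatorname{dist}(x,A')$. Moreover, unless $A\subset A'$, the intersection consists of pieces of lower dimension than $A$.

### 2.1. Partition of $\Omega$

For a fixed small $\xi$, which we take in $(0,\kappa^2]$, the neighborhoods of [FMMS25] are the following subsets of $\Omega$. The objects in a subscript are incident to each other, and we call them *named*.

| Set | Defining conditions |
|---|---|
| $\omega_{\mathbf{vef}}$ | $r_{\mathbf v}<\xi$, $r_{\mathbf e}<\xi r_{\mathbf v}$, $r_{\mathbf f}<\xi r_{\mathbf e}$ |
| $\omega_{\mathbf{ve}}$ | $r_{\mathbf v}<\xi$, $r_{\mathbf e}<\xi r_{\mathbf v}$, $r_{\mathbf f}\ge\xi r_{\mathbf e}$ for both faces $\mathbf f$ at $\mathbf e$ |
| $\omega_{\mathbf{vf}}$ | $r_{\mathbf v}<\xi$, $r_{\mathbf e}\ge\xi r_{\mathbf v}$, $r_{\mathbf f}<\xi r_{\mathbf e}$ for all edges $\mathbf e$ of $\mathbf f$ at $\mathbf v$ |
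| $\omega_{\mathbf v}$ | $r_{\mathbf v}<\xi$, $r_{\mathbf e}\ge\xi r_{\mathbf v}$, $r_{\mathbf f}\ge\xi r_{\mathbf e}$ for all $\mathbf e,\mathbf f$ at $\mathbf v$ |
| $\omega_{\mathbf{ef}}$ | $r_{\mathbf v}\ge\xi$, $r_{\mathbf e}<\xi^2$, $r_{\mathbf f}<\xi r_{\mathbf e}$ for both ends $\mathbf v$ of $\mathbf e$ |
| $\omega_{\mathbf e}$ | $r_{\mathbf v}\ge\xi$, $r_{\mathbf e}<\xi^2$, $r_{\mathbf f}\ge\xi r_{\mathbf e}$ for all $\mathbf v,\mathbf f$ incident to $\mathbf e$ |
| $\omega_{\mathbf f}$ | $r_{\mathbf v}\ge\xi$, $r_{\mathbf e}\ge\xi^2$, $r_{\mathbf f}<\xi^3$ for all $\mathbf v,\mathbf e$ of $\mathbf f$ |
| $\Omega_{\rm int}$ | $d_0\ge\xi$, $d_1\ge\xi^2$, $d_2\ge\xi^3$ |

### 2.2. Coordinates

To each neighborhood we attach a vertex, an edge and a face. Named objects are kept. An unnamed one may be chosen freely, provided its closure contains the named objects of lower dimension.

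We also attach unit vectors $\mathbf g_\perp,\mathbf g_\vDash,\mathbf g_\parallel$. If $\mathbf e$ is named, $\mathbf g_\parallel$ must be parallel to $\mathbf e$. If $\mathbf f$ is named, $\mathbf g_\parallel$ and $\mathbf g_\vDash$ must be parallel to $\mathbf f$. The frames of [FMMS25] have these properties. For $\beta=(\beta_\perp,\beta_\vDash,\beta_\parallel)\in\mathbb N_0^3$, we write

$$D^\beta:=D_{\mathbf g_\perp}^{\beta_\perp}D_{\mathbf g_\vDash}^{\beta_\vDash}D_{\mathbf g_\parallel}^{\beta_\parallel}.$$

The next definition lets us treat all neighborhoods at once.

**Definition 2.1.** Let $K\ge1$. A measurable set $\omega\subset\Omega$, together with $\mathbf v,\mathbf e,\mathbf f$ and unit vectors $\mathbf g_\perp,\mathbf g_\vDash,\mathbf g_\parallel$, is *$K$-admissible* if at every point of $\omega$:

- **(A1)** $r_{\mathbf v}\le Kd_0$, $r_{\mathbf e}\le Kd_1$ and $r_{\mathbf f}\le Kd_2$;
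- **(A2)** $d_0\le Kd_1$, or $\mathbf g_\parallel$ is parallel to $\mathbf e$;
- **(A3)** $d_1\le Kd_2$, or $\mathbf g_\parallel$ and $\mathbf g_\vDash$ are parallel to $\mathbf f$.

**Lemma 2.2.** *The neighborhoods of Section 2.1 are $K$-admissible, with $K$ depending only on $\Omega$ and $\xi$.*

*Proof.* It suffices to show that each named object is the nearest of its kind, and that $d_0\simeq1$, $d_1\simeq d_0$, $d_2\simeq d_1$ whenever no vertex, no edge, no face, respectively, is named. This is clear for $\Omega_{\rm int}$. On the other sets, (G0) gives $d_0=r_{\mathbf v}$ if $\mathbf v$ is named, and $d_0\ge\xi$ otherwise. So a named edge or face is at distance less than $\xi d_0$.

By (G1), a named edge is the nearest edge. If no edge is named, then either $d_1\ge\kappa d_0$, or, by (G0) and (G1), the nearest edge is one of those listed in the table. In both cases $d_1\simeq d_0$.

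In all these cases a named face satisfies $r_{\mathbf f}<\kappa d_1$, so it is the nearest face by (G2). If no face is named, the nearest face is one of those listed in the table, by (G0) and (G1). Then $d_2\ge\xi d_1$. ∎

### 2.3. Statement of the main result

Set $\mu_0:=\max\{s-\frac12,0\}$ and $\mu_1:=s$.

**Theorem 2.3.** *Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz polyhedron, and let $f\in C^\infty(\overline\Omega)$ satisfy*

$$\sum_{|\nu|=j}\|\partial^\nu f\|_{L^2(\Omega)}\le\gamma_f^{j+1}j^j\qquad\text{for all }j\in\mathbb N_0. \tag{2.1}$$

*Let $u$ be the weak solution of (1.1), and let $K\ge1$. There are $C,\gamma>0$, depending only on $\gamma_f,s,\Omega,K$, with the following properties.*

*(i) For all $K$-admissible $\omega$ and all $\beta\in\mathbb N_0^3$,*

$$r_{\mathbf v}^{\beta_\parallel}r_{\mathbf e}^{\beta_\vDash}r_{\mathbf f}^{\beta_\perp}\,|D^\beta u|\le C\gamma^{|\beta|}|\beta|^{|\beta|}\Big(\frac{d_1}{d_0}\Big)^{\mu_0}\Big(\frac{d_2}{d_1}\Big)^{\mu_1}\qquad\text{in }\omega. \tag{2.2}$$

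*(ii) For every $t<1/2$ there is $C_t>0$ such that, for all $K$-admissible $\omega$ and all $\beta\in\mathbb N_0^3$,*

$$\big\|r_{\partial\Omega}^{-t-s}\,r_{\mathbf v}^{\beta_\parallel}r_{\mathbf e}^{\beta_\vDash}r_{\mathbf f}^{\beta_\perp}D^\beta u\big\|_{L^2(\omega)}\le C_t\gamma^{|\beta|}|\beta|^{|\beta|}. \tag{2.3}$$

*In particular, both estimates hold on all neighborhoods of Section 2.1, with $\gamma$ independent of $t$.*

**Remark 2.4.** On these neighborhoods, (2.3) is [FMMS25, Thm. 2.3]. The wording there allows any connected $\omega$ abutting at most one vertex, edge and face. The proof there treats the neighborhoods above and uses comparisons of distances as in Definition 2.1.

Some such quantitative condition is necessary. Take $\Omega=(0,1)^3$, $f=1$, $p=(\frac12,\frac12,0)$ and $\omega_\delta=B_{1/4}(p)\cap\{x_3>\delta\}$. For $\delta>0$ this set abuts nothing, so the wording would permit $\mathbf g_\parallel=(0,0,1)$. If (2.3) held uniformly in $\delta$, then $x_3^{-s}\partial_3u\in L^2(\omega_0)$. Hence $u=O(x_3^{s+1/2})$ on almost every vertical line in $\omega_0$. But comparison with the explicit solution in an inscribed tangent ball gives $u\gtrsim x_3^s$ there.

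## 3. The Caffarelli–Silvestre extension

### 3.1. The extension problem

We quote two standard facts from [RS14].

- If $f\in L^\infty(\Omega)$, then $\|u\|_{L^\infty}\le C_s(\operatorname{diam}\Omega)^{2s}\|f\|_{L^\infty(\Omega)}$ (Claim 2.8 there).
- If also $f\in C^\infty(\Omega)$, then $u\in C^\infty(\Omega)$ and the equation holds pointwise in $\Omega$ (Corollaries 2.4 and 2.5 there, applied to mollifications of $u$).

Moreover, $u$ is continuous on $\mathbb R^3$ and vanishes on $\partial\Omega$; see Appendix A.

With $\alpha:=1-2s\in(-1,1)$, define

$$LW:=\Delta_zW+\partial_y^2W+\frac\alpha y\,\partial_yW,\qquad NW(z):=\lim_{y\downarrow0}\frac{W(z,y)-W(z,0)}{y^{2s}}.$$

If $W$ is $C^2$ near $(z,0)$ and even in $y$, then $NW(z)=0$, because $2s<2$.

The extension of $u$ is

$$U(z,y):=c\int_{\mathbb R^3}\frac{y^{2s}\,u(z')}{(|z-z'|^2+y^2)^{(3+2s)/2}}\,dz',$$

where $c$ gives the kernel mass one. It is continuous for $y\ge0$, with $U(\cdot,0)=u$ and $|U|\le\|u\|_{L^\infty}$. By [CS07, Secs. 2.4 and 3.1], there is $c_s>0$ such that

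$$LU=0\quad\text{for }y>0,\qquad NU=-c_s(-\Delta)^su=-c_sf\quad\text{in }\Omega. \tag{3.1}$$

### 3.2. Removing the right-hand side

**Definition 3.1.** A *local solution* on $B_R^+(x)$ is a function $W\in C(B_R^+(x))$ that is $C^2$ and satisfies $LW=0$ in the interior, with

$$NW=0\quad\text{on }B_R(x)\cap\Omega,\qquad W(\cdot,0)=0\quad\text{on }B_R(x)\setminus\Omega.$$

**Lemma 3.2.** *There are $R_*,M>0$, depending only on $\gamma_f,s,\Omega$, such that for each $x\in\Omega$ there is a local solution $W$ on $B_{R_*}^+(x)$ with $W(\cdot,0)=u$ and $\|W\|_{x,R_*}\le M$.*

*Proof.* By (2.1) and the embedding $H^2(\Omega)\subset L^\infty(\Omega)$, the derivatives of $f$ obey analytic bounds in the maximum norm. Hence the Taylor series $\tilde f$ of $f$ at $x$ converges on a ball $B_r(x)$, where it satisfies $|\partial^\nu\tilde f|\le A^{|\nu|+1}|\nu|!$. Here $r$ and $A$ depend only on $\gamma_f$ and $\Omega$.

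We have $\tilde f=f$ on the component of $B_r(x)\cap\Omega$ containing $x$. Since $\Omega$ is Lipschitz, this component contains $B_{R_*}(x)\cap\Omega$ for some $R_*<\min\{r,1/(2A)\}$ independent of $x$. Put

$$S(z,y):=\sum_{j\ge0}\frac{(-1)^j\,y^{2s+2j}\,\Delta^j\tilde f(z)}{4^j\,j!\,(1+s)(2+s)\cdots(j+s)}.$$

We have $|\Delta^j\tilde f|\le3^jA^{2j+1}(2j)!$ and $(2j)!\le4^j(j!)^2$. So the $j$-th term is at most $Ay^{2s}(3A^2y^2)^j$ in modulus. The series therefore converges uniformly on $B_{R_*}^+(x)$, and it may likewise be differentiated termwise for $y>0$.

The identity

$$L\big(y^{2s+2j}\phi(z)\big)=y^{2s+2j}\Delta\phi+4j(j+s)\,y^{2s+2j-2}\phi$$

gives $LS=0$. Also $S(\cdot,0)=0$ and $NS=\tilde f$. By (3.1), $W:=U+c_sS$ has the required properties. ∎

### 3.3. Comparison principle

**Lemma 3.3.** *Let $G\subset\mathbb R^4$ be bounded and open, and let $G^+:=G\cap\{y>0\}$. Let $Z\in C(\overline{G^+})\cap C^2(G^+)$ satisfy $LZ\ge0$. Suppose that every point of $\partial G^+$ at which $Z>0$ is a point $(z,0)\in G$ with $NZ(z)=0$. Then $Z\le0$.*

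*Proof.* For $\varepsilon>0$, let $Z_\varepsilon:=Z+\varepsilon(y^{2s}+y^2)$. Since $LZ_\varepsilon\ge4(1-s)\varepsilon>0$, this function has no maximum in $G^+$. It has none at a point $(z,0)\in G$ with $NZ(z)=0$ either, since $NZ_\varepsilon(z)=\varepsilon>0$ there. So its maximum is attained at a point where $Z\le0$. Let $\varepsilon\to0$. ∎

## 4. Local regularity for the CS extension

### 4.1. Tangential difference quotients

We call $\Omega$ *invariant along $\mathbf g$* in a ball if every segment in that ball parallel to $\mathbf g$ lies either in $\Omega$ or in its complement.

**Lemma 4.1.** *Let $\Omega$ be invariant along $\mathbf g$ in $B_R(x)$, and let $W$ be a local solution on $B_R^+(x)$. For $k\in\mathbb N_0$ and $h>0$ with $4kh\le R$, the function $(D_{\mathbf g}^h)^kW$ is a local solution on $B_{R/2}^+(x)$, and*

$$\|(D_{\mathbf g}^h)^kW\|_{x,R/2}\le(64k/R)^k\,\|W\|_{x,R}.$$

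*Proof.* We may assume $k\ge1$, $x=0$ and $\mathbf g=(1,0,0)$. Put $a:=R/(4k)$, so that $h\le a$.

Let $W$ be any local solution on $B_\rho^+(0)$, where $2a<\rho\le R$. By invariance, $D_{\mathbf g}^hW$ is a local solution on $B^+_{\rho-2a}(0)$. We claim that

$$\|D_{\mathbf g}^hW\|_{0,\rho-2a}\le\frac{16}{a}\,\|W\|_{0,\rho}. \tag{4.1}$$

Applying (4.1) $k$ times proves the lemma.

Normalize $\|W\|_{0,\rho}=1$ and write $X'=(z_2,z_3,y)$. Fix $P=(p_1,P')\in B_{\rho-2a}^+(0)$, and let

$$G:=\{(\tau,X'):0<\tau<a,\ |X'|<|P'|+a\}.$$

On $\overline{G^+}$, consider

$$V:=\frac{W(p_1+\tau,X')-W(p_1-\tau,X')}2,\qquad \psi:=\frac{(|X'|-|P'|)_+^3}{a^3}+\frac{8\tau(2a-\tau)}{a^2}.$$

The arguments of $W$ have norm at most $|P|+\sqrt2\,a<\rho$. So $V$ is well defined, $|V|\le1$ and $LV=0$.

The function $\psi\ge0$ is $C^2$ and even in $y$. On a function $\phi(|X'|)$, the operator $L$ acts as $\phi''+(2+\alpha)\phi'/|X'|$. Therefore

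$$L\psi\le\frac{6+3(2+\alpha)-16}{a^2}<0.$$

We now check the boundary of $G^+$.

- Where $\tau=0$, we have $V=0$.
- Where $\tau=a$ or $|X'|=|P'|+a$, we have $\psi\ge1\ge|V|$.
- At the remaining points $y=0$. By invariance, the two arguments of $W$ lie both in $\Omega$ or both outside $\Omega$. In the first case $NV=N\psi=0$, and in the second $V=0$.

Lemma 3.3, applied to $\pm V-\psi$, gives $|V|\le\psi$. At the point $(h,P')$ this yields $h|D_{\mathbf g}^hW(P)|\le16h/a$, which is (4.1). ∎

### 4.2. Decay at edges and faces

**Lemma 4.2.** *Let $x\in\Omega$, $j\in\{0,1\}$ and $0<R\le\kappa d_j(x)$. Let $W$ be a local solution on $B_R^+(x)$. Then, with $C$ depending only on $s$,*

$$\|W\|_{x,r}\le C\Big(\frac{d_{j+1}(x)}R\Big)^{\mu_j}\|W\|_{x,R}\qquad\text{for }0<r\le\min\{R,d_{j+1}(x)\}.$$

*Proof.* Write $\mu:=\mu_j$ and $d:=d_{j+1}(x)$. The claim is trivial if $\mu=0$ or $d\ge R/4$. Otherwise there is a point $p$ with $|x-p|=d$, lying on an edge if $j=0$ and on a face if $j=1$. It satisfies

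$$B_r^+(x)\subset B_{2d}^+(p)\subset B_{R/2}^+(p)\subset B_R^+(x).$$

After translating and scaling, we may assume $p=0$, $R=2$ and $\|W\|_{x,R}=1$. It then suffices to prove

$$|W(X)|\le C|X|^\mu\qquad\text{for }X\in B_1^+(0). \tag{4.2}$$

By (G1) and (G2), we can rotate the coordinates so that $\Omega\cap B_1(0)$ is disjoint from

$$H:=\{z_1\le0,\ z_2=0\}\quad\text{if }j=0,\qquad H:=\{z_1\le0\}\quad\text{if }j=1.$$

For $j=0$, this is the half plane given by one of the faces adjacent to the edge. Put $m:=2-j$ and

$$\varrho:=(z_1^2+\dots+z_m^2+y^2)^{1/2},\qquad q:=\varrho+z_1.$$

Away from $H\times\{0\}$, the function $q$ is positive, smooth and even in $y$. There we have

$$Lq=\frac{m+\alpha}\varrho,\qquad|\nabla q|^2=\frac{2q}\varrho,\qquad L(q^\mu)=\frac{\mu q^{\mu-1}}\varrho\,(m+\alpha+2\mu-2)=0,$$

since $\mu=s-(m-1)/2$. Define

$$\psi:=|X|^2+\frac5{1-s}\,(2q^\mu-q).$$

On $B_1^+(0)$ we have $0\le q\le2|X|\le2$, and hence $q\le2q^\mu$. It follows that $|X|^2\le\psi\le C|X|^\mu$. For $y>0$ we have $Lq\ge1+\alpha=2(1-s)$, and so

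$$L\psi\le8+2\alpha-10<0.$$

On the unit sphere, $|W|\le1\le\psi$. On the flat part of the boundary, $W=0\le\psi$ outside $\Omega$, and $NW=N\psi=0$ in $\Omega$. Lemma 3.3, applied to $\pm W-\psi$, gives $|W|\le\psi$. This proves (4.2). ∎

## 5. Weighted estimates in polyhedra

### 5.1. Pointwise estimates

*Proof of Theorem 2.3(i).* Fix $x\in\omega$; all distances are evaluated at $x$. Write

$$(\mathbf g_0,\mathbf g_1,\mathbf g_2):=(\mathbf g_\parallel,\mathbf g_\vDash,\mathbf g_\perp),\qquad(k_0,k_1,k_2):=(\beta_\parallel,\beta_\vDash,\beta_\perp),$$

and set

$$\eta:=\kappa/K,\qquad\varepsilon:=\min\{\eta^2,R_*/\operatorname{diam}\Omega\},\qquad R_j:=2^{-j}\varepsilon d_j\quad(j=0,1,2).$$

Then $R_0\le R_*$ and $R_{j+1}\le R_j/2$.

**Step 1** ($\Omega$ is invariant along $\mathbf g_j$ in $B_{R_j}(x)$). For $j=2$, the ball lies in $\Omega$.

Next, $\Omega$ is invariant along both $\mathbf g_0$ and $\mathbf g_1$ in $B_{\eta d_1}(x)$. If $d_2\ge\eta d_1$, this ball lies in $\Omega$. Otherwise (A3) shows that both vectors are parallel to $\mathbf f$, and (A1) gives $r_{\mathbf f}<\kappa d_1$. So (G2) applies. This settles $j=1$.

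It also settles $j=0$ when $d_1\ge\eta d_0$, because then $R_0\le\eta d_1$. If $d_1<\eta d_0$, then $\mathbf g_0$ is parallel to $\mathbf e$ by (A2), and $r_{\mathbf e}<\kappa d_0$ by (A1). So (G1) applies.

**Step 2** (Passing through the three half balls). Let $W_0$ be the local solution from Lemma 3.2. For small $h>0$, set $W_{j+1}:=(D^h_{\mathbf g_j})^{k_j}W_j$. By Step 1 and Lemma 4.1, applied for $j=0,1,2$ in turn, $W_{j+1}$ is a local solution on $B^+_{R_j/2}(x)$, and

$$\|W_{j+1}\|_{x,R_j/2}\le(64k_j/R_j)^{k_j}\,\|W_j\|_{x,R_j}.$$

For $j=0,1$, Lemma 4.2 with $R=R_j/2$ and $r=R_{j+1}$ gives

$$\|W_{j+1}\|_{x,R_{j+1}}\lesssim(d_{j+1}/d_j)^{\mu_j}\,\|W_{j+1}\|_{x,R_j/2}.$$

Combining these five inequalities, we obtain, uniformly in $h$,

$$|W_3(x,0)|\lesssim M\Big(\frac{d_1}{d_0}\Big)^{\mu_0}\Big(\frac{d_2}{d_1}\Big)^{\mu_1}\prod_{j=0}^2\Big(\frac{256\,k_j}{\varepsilon d_j}\Big)^{k_j}.$$

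Since $W_0(\cdot,0)=u$ is smooth near $x$, we have $W_3(x,0)\to D^\beta u(x)$ as $h\to0$. Using (A1) and $k_j\le|\beta|$, we arrive at (2.2) with $\gamma=256K/\varepsilon$. ∎

### 5.2. $L^2$ estimates

*Proof of Theorem 2.3(ii).* Since $\Omega$ is bounded, we may assume $0\le t<1/2$. By (2.2), it suffices to show that

$$I:=d_2^{-2t-2s}\Big(\frac{d_1}{d_0}\Big)^{2\mu_0}\Big(\frac{d_2}{d_1}\Big)^{2s}$$

is integrable over $\Omega$. Put $\theta:=(2+2t)/3\in(0,1)$. From $2\mu_0\ge2s-1$ and $d_2\le d_1\le d_0\lesssim1$, we get

$$I\le d_2^{-2t}d_1^{-1}d_0^{1-2s}\lesssim d_2^{-2t}d_1^{-1}d_0^{-1}=\Big(\frac{d_2^2}{d_0d_1}\Big)^{1-\theta}(d_0d_1d_2)^{-\theta}\le\sum_{\mathbf v,\mathbf e,\mathbf f}(r_{\mathbf v}r_{\mathbf e}r_{\mathbf f})^{-\theta}.$$

The sum is finite and runs over all triples, incident or not. For a given triple, choose Cartesian coordinates whose third axis is normal to $\mathbf f$ and whose second axis is orthogonal to $\mathbf e$. Then, for suitable constants $b_i$,

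$$r_{\mathbf v}\ge|x_1-b_1|,\qquad r_{\mathbf e}\ge|x_2-b_2|,\qquad r_{\mathbf f}\ge|x_3-b_3|.$$

As $\theta<1$, the function $\prod_i|x_i-b_i|^{-\theta}$ is integrable over bounded sets by Fubini's theorem. ∎

## 6. Conclusion

Weighted analytic regularity for (1.1) in Lipschitz polyhedra follows from the maximum principle and two barriers. The reflection barrier produces the factor $\gamma^{|\beta|}|\beta|^{|\beta|}$. The decay barrier, used at most twice, produces the boundary behavior. The parameter $t$ enters only in the final integration, which explains why $\gamma$ does not depend on it.

## Appendix A. Continuity of the solution

Continuity up to a Lipschitz boundary is classical. We include an argument that uses only the two facts quoted in Section 3.1.

**Lemma A.1.** *Extended by zero to $\mathbb R^3\setminus\Omega$, the solution $u$ is continuous on $\mathbb R^3$.*

*Proof.* Let $\ell$ be the upper limit of $u(x)$ as $x\in\Omega$ and $d_2(x)\to0$. We show that $\ell\le0$; the same argument applies to $-u$. Suppose that $\ell>0$.

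Fix $\varphi\in C_c^\infty(B_{1/2}(0))$ with $0\le\varphi\le\varphi(0)=1$. Given $\varepsilon>0$, choose $\tau>0$ such that $u<\ell+\varepsilon$ wherever $d_2<\tau$. There are points $x\in\Omega$ with $u(x)>\ell-\varepsilon$ and with $r:=d_2(x)<\tau/6$ arbitrarily small.

Put $v:=u+2\varepsilon\varphi((\cdot-x)/r)$, and let $z$ maximize $v$ on $\overline{B_{r/2}(x)}$. Then $v(z)\ge v(x)>\ell+\varepsilon$, so $v\le v(z)$ throughout $B_{\tau/2}(z)$. Moreover, $v=0$ on $B_{3r}(z)\setminus\Omega$, and this set has volume $\gtrsim r^3$ because $\Omega$ is Lipschitz. Hence, with $c,C>0$ independent of $\varepsilon,\tau,r$,

$$c\,\ell\,r^{-2s}-C\tau^{-2s}\|u\|_{L^\infty}\le(-\Delta)^sv(z)\le\|f\|_{L^\infty(\Omega)}+C\varepsilon r^{-2s}.$$

Multiplying by $r^{2s}$ and letting $r\to0$ gives $c\ell\le C\varepsilon$. Since $\varepsilon$ is arbitrary, this is a contradiction. ∎
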